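\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Qt}{\widetilde Q}
\newcommand{\Err}{\mathcal E}
\newcommand{\Tak}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\sep}{\mathsf e}
\newcommand{\sumM}{\sideset{}{'}\sum_{M}}

\title{The Mantovanelli-Hofstadter Sequence in Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We solve Mantovanelli's recurrence
\[
 \Qt(n)=\Qt(n-\Qt(n-1))+\Qt(n-\Qt(n-2))+(-1)^n,
 \qquad \Qt(1)=\Qt(2)=1,
\]
in terms of alternating sums of binary digits. The solution gives the exact
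concave hull of every arch of the sequence, and the inequality
\[
 \left|\frac{\Qt(n)}n-\frac12\right|\leq\frac{C}{\sqrt{\log_2n-\kappa}}
 \qquad(n\geq30)
\]
with optimal constants \(C\approx0.138015\) and \(\kappa\approx4.897\). It also
gives a uniform asymptotic expansion of \(\Qt(n)\) to all orders. The known
Gaussian profile is followed by a term of size \(n/(\log n)^{3/2}\) that
contains the alternating Takagi function.
\end{abstract}

\section{Introduction}

Nobody has proved that Hofstadter's recurrence
\(Q(n)=Q(n-Q(n-1))+Q(n-Q(n-2))\), started from \(1,1\), can be continued
forever \cite{Hofstadter}. Conway's recurrence
\(c(n)=c(c(n-1))+c(n-c(n-1))\) is far better understood. Conway asked for the
last index at which \(c(n)/n\) is at a given distance from \(1/2\), and Mallows
answered him \cite{Mallows}. Kubo and Vakil later described that sequence
exactly by means of finite sets \cite{KuboVakil}.

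Mantovanelli \cite{Mantovanelli} added an alternating sign to Hofstadter's rule:
\[
 \Qt(n)=\Qt(n-\Qt(n-1))+\Qt(n-\Qt(n-2))+(-1)^n,
 \qquad \Qt(1)=\Qt(2)=1.
\]
Cloitre \cite{Cloitre} showed that \(\Qt(n)\) exists for all \(n\) and that
\(\Qt(n)-n/2\) splits into arches. Each arch is a Dyck word, obtained from its
predecessor by an interleaving. He computed the heights of the positive arches,
deduced the exact order \(n/\sqrt{\log n}\) of the error, and enclosed the
normalized limsup between a constant \(C_{\mathrm{layer}}\) and
\(1/(2\sqrt{2\pi})\).

The first-order behavior has since been settled. The rescaled arches converge
uniformly to \(\phi\circ\Phi^{-1}\), where \(\phi\) and \(\Phi\) are the
standard normal density and distribution function. This was proved by
Mantovanelli \cite[Theorem 4.1]{OddArch} and in a revised version of
\cite{Cloitre}, which also shows that the limsup equals \(C_{\mathrm{layer}}\);
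see the account in \cite[Sections 1 and 7]{Pinn}. The depths of the negative
arches are found in \cite[Proposition 12]{Pinn}. For the words of a delayed
variant, a comparison argument gives convergence at the rate \(N^{-1/19}\) on
the \(N\)-th arch \cite[Theorem 3.2]{General}.

This paper gives a formula for the individual values of \(\Qt\). From it we
obtain the supporting lines of every arch at every slope, the known heights
being the case of slope zero. We replace the limsup by a sharp inequality
between finite quantities, and the Gaussian profile by a complete expansion.
In particular, the profile is approached at the exact rate \(1/N\). We also
prove the description of the summits that was observed by computation in
\cite[Remark 13]{Pinn}.

Several ideas come from earlier work. A description by finite sets follows the
example of \cite{KuboVakil}, although our sets and their order are different.
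Janvresse, de la Rue and Velenik found Takagi curves in the Pascal-adic
transformation and related them to Conway's sequence \cite{JRV}. Hata and
Yamaguti obtained Takagi's function by differentiating a Bernoulli distribution
function in its parameter \cite{HataYamaguti}, and Lemma~\ref{lem:kernel} is an
alternating version of their identity.

\subsection{Main theorem}

For \(N\geq2\), put
\[
 q_N=\frac{2^{N+2}-(-1)^N}3,\qquad n_N=2q_N-N,\qquad
 I_N=\{n_N,\ldots,n_{N+1}-1\}.
\]
With the convention \(\max\varnothing=0\), define
\[
 X_N=\Bigl\{\sum_{j\in S}\bigl(2^{-j}-(-1)^j\bigr):
 S\subseteq\{1,\ldots,N\},\ \max S\equiv N\ (\mathrm{mod}\ 2)\Bigr\},
\]
and let \(F_N(y)=\#\{x\in X_N:x\leq y\}\). A primed sum runs over
\(1\leq M\leq N\) with \(M\equiv N\pmod2\), and \(x^+=\max(x,0)\). For
\(0\leq\lambda\leq1\), put
\begin{equation}\label{eq:H}
 H_N(\lambda)=\mathbf1_{\{N\text{ even}\}}(1-\lambda)
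 +\sumM\sum_{k=0}^M\binom Mk\Bigl(1-\frac{2k}M-\lambda\Bigr)^+.
\end{equation}
Let \(\|u\|\) be the distance from \(u\) to \(\mathbb Z\), and put
\[
 \Tak(u)=\sum_{j\geq0}\Bigl(-\frac12\Bigr)^j\|2^ju\|,
 \qquad \Theta(u)=\|u\|(1-\|u\|)+\Tak(u).
\]
Here \(\Tak\) is the alternating Takagi function, which is continuous and
nowhere differentiable; see \cite{Allaart}. Finally, let \(\zeta\) be the unique
root of \(\zeta(1+\Phi(-\zeta))=\phi(\zeta)\). Put \(C=\zeta/2\), which is
Cloitre's \(C_{\mathrm{layer}}\), and
\[
 \Err(n)=\left|\frac{\Qt(n)}n-\frac12\right|,\quad
 \kappa=\log_2222-\Bigl(\frac{37C}3\Bigr)^2,\quad
 \beta=\log_2\frac{8(1+\Phi(-\zeta))}3+\frac{7-\zeta^2}6.
\]

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let \(N\geq2\), \(y\in\mathbb R\), and \(n=n_N+2F_N(y)+2F_N(y-1)\). Then
\[
 \Qt(n)=q_N+2F_N(y),\qquad \Qt(n-1)=q_N+2F_N(y-1).
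\]
These formulas cover every index from \(7\) on. The value \(\Qt(n)\) can be
computed in \(O(\log^2n)\) arithmetic operations.

\item For \(N\geq2\) and \(0\leq\lambda\leq1\),
\[
 \max_{n\in I_N}\Bigl(|2\Qt(n)-n|-\lambda(n-n_N)\Bigr)=N+2H_N(\lambda).
\]
Hence \(\max_{I_N}\Err=\lambda_N/2\), where \(\lambda_N\) is the unique root of
\(\lambda n_N=N+2H_N(\lambda)\).

\item For every \(n\geq30\),
\[
 \Err(n)\leq\frac C{\sqrt{\log_2n-\kappa}},
\]
with equality exactly when \(n=222\).

\item Write \(3n=2^{N+3}(1+\Phi(z))\) with \(N\in\mathbb Z\) and
\(z\in\mathbb R\), and put \(u=(N+1+z\sqrt N)/2\). As \(n\to\infty\),
\[
 \Qt(n)=\frac n2+(-1)^{n+N}\frac{2^{N+2}\phi(z)}{3\sqrt N}
 \left(1+\frac{7-z^2-24\,\Theta(u)}{12N}\right)
 +O\!\left(\frac{n\log\log n}{\log^2n}\right).
\]
The \(O\) cannot be replaced by \(o\). Theorem~\ref{thm:complete} gives an
expansion with error \(O(n/\log^An)\) for every \(A\).

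\item One has \(\limsup_{n\to\infty}(\log_2n-C^2/\Err(n)^2)=\beta\). If
\(n(\varepsilon)\) is the largest \(n\) with \(\Err(n)>\varepsilon\), then
\[
 \liminf_{\varepsilon\to0^+}\frac{n(\varepsilon)}{2^{C^2/\varepsilon^2}}=2^{\beta-2},
 \qquad
 \limsup_{\varepsilon\to0^+}\frac{n(\varepsilon)}{2^{C^2/\varepsilon^2}}=2^{\beta}.
\]
\end{enumerate}
\end{theorem}

Item (v) answers Conway's question for \(\Qt\) asymptotically, up to a factor of
four over which the answer really oscillates. The first-order theory gives only
\(\log_2n(\varepsilon)\sim C^2/\varepsilon^2\).

\subsection{Proof outline}

The only input about \(\Qt\) is Cloitre's construction of the arches, restated
in Proposition~\ref{prop:arches}. Alternating digit sums along a suitable dyadic
grid form a nearest-neighbor walk. Its visits to two adjacent levels obey the
interleaving rule, and this proves (i).

Cutting each unit interval into quarters gives a recursion on blocks of letters.
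An induction on these blocks finds the best prefix for each linear weight, which
is (ii). A comparison of binomial and Gaussian laws then gives (iii). Items (iv)
and (v) come from Fourier inversion applied to \(F_N\).

\subsection{A running example}

One has \(X_2=\{-\frac34,0,\frac34\}\) and
\(X_3=\{\frac38,\frac98,\frac32,\frac{15}8,\frac{21}8\}\). Place a letter \(0\)
at each point of \(X_N\) and a letter \(1\) at each point of \(X_N+1\). From
left to right, one reads
\[
 001011\quad(N=2),\qquad 0010011011\quad(N=3).
\]
These are the first two arch words. For \(N=3\) we have \(q_3=11\), \(n_3=19\),
\(F_3(2)=4\) and \(F_3(1)=1\). Item (i) at \(y=2\) gives \(\Qt(29)=19\) and
\(\Qt(28)=13\). Moreover \(H_3(\lambda)=2(1-\lambda)+(1-3\lambda)^+\), so
\(\lambda_3=9/29\). Thus \(n=29\) maximizes \(\Err\) on
\(I_3=\{19,\ldots,37\}\).

\section{Digits and blocks}

\subsection{Arch words}

The height of a binary word is its number of zeros minus its number of ones.
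For a binary word \(U\), the word \(T(U)\) is a shuffle of the two tapes \(0U1\)
and \(U\). The first letter, and each letter following a zero, is read from the
first tape. Each letter following a one is read from the second. Consequently,
\begin{equation}\label{eq:T}
\begin{gathered}
 W=T(U)\ \text{ if \(W\) begins with \(0\), the letters following its zeros
 spell \(U1\),}\\
 \text{and the letters following its ones spell \(U\).}
\end{gathered}
\end{equation}
Set \(W_2=001011\). Set \(W_{N+1}=T(U)\), where \(W_N=0U1\) for even \(N\) and
\(W_N=U\) for odd \(N\). Let \(Z_N(t)\), \(O_N(t)\) and \(h_N(t)\) be the number
of zeros, the number of ones and the height of the prefix of \(W_N\) of length
\(t\).

Cloitre's construction takes the same form on the two kinds of arches.

\begin{proposition}[Cloitre \cite{Cloitre}]\label{prop:arches}
The sequence \(\Qt\) is well defined. For \(N\geq2\), the word \(W_N\) has length
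\(\ell_N=q_N+(-1)^N\) and height zero, and \(h_N(t)\geq1\) for \(0<t<\ell_N\).
For \(0\leq t\leq\ell_N\),
\begin{equation}\label{eq:values}
 \Qt(n_N+2t)=q_N+2Z_N(t),\qquad \Qt(n_N+2t-1)=q_N+2O_N(t).
\end{equation}
\end{proposition}

\begin{proof}
We translate from the notation of \cite{Cloitre}. By its Lemmas 2.10, 4.2 and
4.3, \(W_{2r+2}=P_r\) and \(W_{2r+3}=0N_r\) are primitive Dyck words. Their
lengths are \(2a_r\) and \(4a_r-2\), where \(a_r=(2\cdot4^{r+1}+1)/3\). By its
Theorem 3.6, \(\Qt(2m-1)=2\mathfrak a(m)-1\) and \(\Qt(2m)=2\mathfrak b(m)-1\).
With \(u_r=2a_r-r-2\) and \(v_r=4a_r-r-2\), the increments in its Section 3.1 and
the endpoint values in its Lemma 3.1 give
\begin{align*}
 \mathfrak b(u_r+t)&=a_r+Z_N(t),&\mathfrak a(u_r+t)&=a_r+O_N(t)&&(N=2r+2),\\
 \mathfrak a(v_r+t)&=2a_r+Z_N(t),&\mathfrak b(v_r-1+t)&=2a_r+O_N(t)&&(N=2r+3).
\end{align*}
The pair \((q_N,n_N)\) is \((2a_r-1,2u_r)\) in the first case and
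\((4a_r-1,2v_r-1)\) in the second.
\end{proof}

Note that \(n_{N+1}=n_N+2\ell_N-1\), and that \eqref{eq:values} can be written
\begin{equation}\label{eq:error}
 2\Qt(n)-n=
 \begin{cases}
 N+2h_N(t),&n=n_N+2t,\\
 N+1-2h_N(t),&n=n_N+2t-1.
 \end{cases}
\end{equation}

\subsection{Alternating digit sums}

The \emph{order} of a dyadic rational \(y\) is the least \(m\geq0\) such that
\(2^my\) is an integer. If \(y=\lfloor y\rfloor+\sum_jy_j2^{-j}\) is its finite
binary expansion, put
\[
 f(y)=-\lfloor y\rfloor+y_1-y_2+y_3-\cdots.
\]
Thus \(f(y+1)=f(y)-1\). For \(N\geq0\), let \(D_N\) be the set of dyadic
rationals of order \(N,N-2,N-4,\ldots\). Identifying a set \(S\) with the
positions of the nonzero digits gives
\[
 X_N=\{y\in D_N:f(y)=0\},\qquad X_N+1=\{y\in D_N:f(y)=-1\}.
\]

The function \(f\) moves by unit steps along each of these grids.

\begin{lemma}\label{lem:walk}
Put \(s=(-1)^N\). The values of \(f\) along \(D_{N+1}\), from left to right, form
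a walk with steps \(\pm1\). The steps equal to \(-s\) correspond, in order, to
the points \(y\in D_N\). The step corresponding to \(y\) goes from \(f(y)+2s\) to
\(f(y)+s\).
\end{lemma}

\begin{proof}
Let \(y\) have order \(m\leq N\), and put \(y^\pm=y\pm2^{-N-1}\). The intervals
\([y^-,y^+]\) tile the line, and their endpoints lie in \(D_{N+1}\). Clearly
\(f(y^+)=f(y)+s\). To pass from \(y\) to \(y^-\), one lowers digit \(m\), or the
integer part if \(m=0\), and raises digits \(m+1,\ldots,N+1\). Hence
\[
 f(y^-)=f(y)+(-1)^m+\sum_{j=m+1}^{N+1}(-1)^{j-1}.
\]
If \(y\in D_N\), this is \(f(y)+2s\). Then \(y\notin D_{N+1}\), and the walk makes
one step \(-s\) between \(y^-\) and \(y^+\). Otherwise it is \(f(y)-s\). Then
\(y\in D_{N+1}\), and the walk makes two steps \(s\).
\end{proof}

Two adjacent levels of the walk spell the arch word.

\begin{theorem}\label{thm:digits}
For \(N\geq2\), the word obtained by placing \(0\) on \(X_N\) and \(1\) on
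\(X_N+1\) is \(W_N\).
\end{theorem}

\begin{proof}
Call this word \(W'_N\). The running example shows that \(W'_2=W_2\).

Consider the walk of Lemma~\ref{lem:walk}. Translation by one preserves
\(D_{N+1}\) and lowers \(f\) by one. So the walk comes from \(+\infty\), tends to
\(-\infty\), and visits each level finitely often. Record its successive
departures from a fixed level, writing \(0\) for up and \(1\) for down. By
translation, the resulting word does not depend on the level. It ends with \(1\),
so we may call it \(U1\).

The word \(W'_{N+1}\) lists the visits to levels \(0\) and \(-1\). It begins with
a visit to \(0\) and ends with the last visit to \(-1\). After any other visit to
either level, the next letter is \(0\) if the walk leaves upward and \(1\) if it
leaves downward. By \eqref{eq:T}, \(W'_{N+1}=T(U)\).

If \(N\) is even, Lemma~\ref{lem:walk} identifies the zeros of \(W'_N\) with the
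steps \(2\to1\), and its ones with the steps \(1\to0\). The first step \(2\to1\)
is the first arrival at level \(1\). The others close the excursions opened by
the upward departures from level \(1\). Hence \(W'_N=0U1\).

If \(N\) is odd, the zeros are the steps \(-2\to-1\) and the ones are the steps
\(-3\to-2\). The former are the upward departures from level \(-2\). The latter
close the excursions opened by all downward departures from that level except the
last. Hence \(W'_N=U\). The words \(W'_N\) therefore satisfy the recursion that
defines \(W_N\).
\end{proof}

\subsection{Blocks}

Put \(c_N=1/2\) for even \(N\) and \(c_N=2\) for odd \(N\). In the sequel the
index \(d\) always has the parity of \(N\). Define \(k\in\mathbb Z\) by
\(d=2c_N-1-2k\). For \(N\geq0\), let \(B_{N,d}\) be the word read along
\(D_N\cap(k,k+1)\), with \(0\) where \(f=0\) and \(1\) where \(f=-1\). The words
\(B_{0,d}\) are empty, and we let \(B_{-1,d}\) be empty too. Define separators by
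\(\sep_1=0\) and \(\sep_{-1}=1\), every other \(\sep_j\) being the empty word.

Each block consists of four blocks from two levels below.

\begin{lemma}\label{lem:blocks}
For \(N\geq2\), the word \(W_N\) is the concatenation of the words
\(B_{N,d}\,\sep_{d-1}\) in decreasing order of \(d\). For \(N\geq1\),
\begin{equation}\label{eq:blocks}
 B_{N,d}=B_{N-2,d}\;\sep_{d-1}\;B_{N-2,d-2}\;\sep_d\;B_{N-2,d+2}\;
 \sep_{d+1}\;B_{N-2,d}.
\end{equation}
With \(i=(N-d)/2\), the word \(B_{N,d}\) has \(\binom{N-1}{i}\) more zeros and
\(\binom{N-1}{i-1}\) more ones than \(B_{N-2,d}\).
\end{lemma}

\begin{proof}
Let \(0<\xi<1\) be dyadic. For \(a=0,1,2,3\), the order of \(k+(a+\xi)/4\)
exceeds that of \(\xi\) by two. The values of \(f\) at these four points are
\[
 f(k+\xi),\qquad f(k+1+\xi),\qquad f(k-1+\xi),\qquad f(k+\xi).
\]
So the open quarters of \((k,k+1)\) carry the four blocks in \eqref{eq:blocks}.

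For even \(N\), the remaining points of \(D_N\cap(k,k+1]\) are \(k+\frac14\),
\(k+\frac34\) and \(k+1\). There \(f\) equals \(d/2-1\), \(d/2\) and \(d/2-1\), so
they carry \(\sep_{d-1}\), \(\sep_{d+1}\) and \(\sep_{d-1}\). For odd \(N\), only
\(k+\frac12\) remains. There \(f=(d-1)/2\), so it carries \(\sep_d\). Separators
of even index are empty. With Theorem~\ref{thm:digits}, this proves the first two
assertions.

The letters of \(B_{N,d}\) at points of order less than \(N\) spell
\(B_{N-2,d}\). At a point of order \(N\), the digits \(y_1,\ldots,y_{N-1}\) are
free. Complement those of even index, and let \(j\) be the number of ones
obtained. Then
\[
 f(y)=-k+j-\lfloor(N-1)/2\rfloor-(-1)^N=j-i.
\]
Each \(j\) occurs \(\binom{N-1}j\) times, which gives the two counts.
\end{proof}

\section{Concave hulls}

\subsection{Supporting lines}

Fix \(0\leq\lambda\leq1\). The \emph{weight} of a word is its height minus
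\(\lambda\) times its length. Let \(b_{N,d}\) and \(e_j\) be the weights of
\(B_{N,d}\) and \(\sep_j\). Lemma~\ref{lem:blocks} gives
\begin{equation}\label{eq:weights}
 b_{N,d}=\sumM g_{M,d},\qquad
 g_{M,d}=\binom M{(M-d)/2}\Bigl(\frac dM-\lambda\Bigr),
\end{equation}
and, for \(M\geq-1\),
\begin{equation}\label{eq:three}
 g_{M+2,d}=b_{M,d}+e_{d-1}+b_{M,d-2}+e_d+b_{M,d+2}+e_{d+1}.
\end{equation}
Put
\[
 \widehat b_{N,d}=\sumM g_{M,d}^+,\qquad
 R_{N,d}=\sum_{j\geq0}\bigl(\widehat b_{N,d-2j}+e_{d-2j-1}^+\bigr),
\]
and define the tail
\[
 Y_{N,d}=B_{N,d}\,\sep_{d-1}\,B_{N,d-2}\,\sep_{d-3}\cdots.
\]
For \(d\leq0\) one has \(R_{N,d}=0\). For \(d\geq N\geq2\) one has
\(Y_{N,d}=W_N\) and \(R_{N,d}=H_N(\lambda)\).

A prefix can collect no more than the positive terms of \eqref{eq:weights} and the
positive separator.

\begin{lemma}\label{lem:upper}
Every prefix of \(Y_{N,d}\) has weight at most \(R_{N,d}\).
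\end{lemma}

\begin{proof}
Since \(b_{N,d}+e_{d-1}+R_{N,d-2}\leq R_{N,d}\), it suffices to treat the
prefixes of \(B_{N,d}\) for every \(d\). We use induction on \(N\). The blocks are
empty for \(N=-1,0\).

Let \(N\geq1\). In \eqref{eq:blocks}, the part before \(\sep_d\) is a prefix of
\(Y_{N-2,d}\). Its prefixes have weight at most \(R_{N-2,d}\leq R_{N,d}\). The
part after \(\sep_d\) is a prefix of \(Y_{N-2,d+2}\). Hence every other prefix of
\(B_{N,d}\) has weight at most \(\Gamma+R_{N-2,d}\), where
\[
 \Gamma=b_{N-2,d}+e_{d-1}+b_{N-2,d-2}+e_d+\widehat b_{N-2,d+2}+e_{d+1}^+.
\]
It remains to show that \(\Gamma\leq g_{N,d}^+\).

If \(d\leq-2\), no term of \(\Gamma\) is positive. Let \(d\geq-1\), so that
\(e_{d+1}^+=e_{d+1}\). Let \(M\) be the largest integer of the parity of \(N\)
with \(-1\leq M\leq N-2\) and \(\lambda M\leq d+2\). Then
\(\widehat b_{N-2,d+2}=b_{M,d+2}\). For \(M<M'\leq N-2\) of the same parity, one
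has \(\lambda M'>d+2\), so \(g_{M',d}\leq0\) and \(g_{M',d-2}\leq0\). Therefore
\(b_{N-2,d}\leq b_{M,d}\) and \(b_{N-2,d-2}\leq b_{M,d-2}\). Equation
\eqref{eq:three} gives \(\Gamma\leq g_{M+2,d}\). This is \(g_{N,d}\) if \(M=N-2\),
and it is nonpositive otherwise.
\end{proof}

One prefix collects all of these terms.

\begin{lemma}\label{lem:lower}
Some prefix of \(Y_{N,d}\) has weight \(R_{N,d}\).
\end{lemma}

\begin{proof}
For \(d\geq1\), let \(\mu(d)\) be the largest integer \(M\) of the parity of \(N\)
with \(-1\leq M\leq N\) and \(\lambda M\leq d\). Thus
\(b_{\mu(d),d}=\widehat b_{N,d}\). Let \(G_d\) be empty for \(d\leq0\), and put
\[
 G_d=B_{\mu(d),d}\,\sep_{d-1}\,G_{d-2}\qquad(d\geq1).
\]
The weight of \(G_d\) is \(R_{N,d}\). By \eqref{eq:blocks}, \(B_{M,d}\) is always
a prefix of \(B_{M+2,d}\).

We claim that \(G_d\) is a prefix of \(B_{M+2,d}\) whenever \(M=\mu(d)<N\). That
block begins with \(B_{M,d}\,\sep_{d-1}B_{M,d-2}\), which settles \(d\leq2\). For
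\(d\geq3\), the inequalities \(\lambda(M+2)>d\) and \(\lambda\leq1\) give
\(\lambda M>d-2\), so \(\mu(d-2)\leq M-2\). By induction on \(d\), the word
\(G_{d-2}\) is a prefix of \(B_{\mu(d-2)+2,d-2}\), and hence of \(B_{M,d-2}\). The
claim follows.

Thus \(G_d\) is a prefix of \(B_{N,d}\) if \(\mu(d)<N\). If \(\mu(d)=N\), then
\(G_d=B_{N,d}\,\sep_{d-1}G_{d-2}\). Another induction on \(d\) shows that \(G_d\)
is a prefix of \(Y_{N,d}\) in all cases.
\end{proof}

Taking \(d=N\) in the two lemmas gives the supporting lines.

\begin{theorem}\label{thm:hull}
For \(N\geq2\) and \(0\leq\lambda\leq1\),
\[
 \max_{0\leq t\leq\ell_N}\bigl(h_N(t)-\lambda t\bigr)=H_N(\lambda).
\]
\end{theorem}

By induction from \eqref{eq:blocks}, reversing \(B_{N,d}\) and exchanging its
letters gives \(B_{N,-d}\). So \(h_N(t)=h_N(\ell_N-t)\), and
Theorem~\ref{thm:hull} determines the whole concave hull. Its edges are those of
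the binomial polygons of orders \(N,N-2,\ldots\), sorted by slope, with one more
unit step at each end when \(N\) is even.

The hull controls both parities of the sequence.

\begin{corollary}\label{cor:hull}
Item \textup{(ii)} of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
The elements of \(I_N\) are the integers \(n_N+2t\) with \(0\leq t<\ell_N\) and
the integers \(n_N+2t-1\) with \(0<t<\ell_N\). On the first family,
\eqref{eq:error} and Theorem~\ref{thm:hull} give the maximum \(N+2H_N(\lambda)\),
since the omitted cut \(\ell_N\) is no better than the cut \(0\). On the second
family \(h_N(t)\geq1\), so \(|N+1-2h_N(t)|\leq N+2h_N(t)-2\). Such an index gives
a smaller value than its successor.

The function \(N+2H_N(\lambda)-\lambda n_N\) decreases strictly on \([0,1]\) and
changes sign there. At its root, \(\max_{I_N}(|2\Qt(n)-n|-\lambda n)=0\).
\end{proof}

\subsection{Summits}

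The summits of a positive arch form a finite Cantor set.

\begin{corollary}
For even \(N\geq2\), the function \(h_N\) is maximal exactly at the \(2^{N/2}\)
cuts
\[
 \frac{\ell_N}2+\frac12\sum_{j=1}^{N/2}\pm\binom{2j}j.
\]
\end{corollary}

\begin{proof}
Take \(\lambda=0\), and let \(M\) be even. By Lemma~\ref{lem:upper}, every prefix
of \(Y_{M,-2}\) has nonpositive height. The word \(W_N\) is symmetric and ends
with its central block \(B_{N,0}\), followed by \(1\,Y_{N,-2}\). So all summits
are cuts of \(B_{N,0}\). For \(M\geq2\),
\[
 B_{M,0}=B_{M-2,0}\,\bigl(1\,B_{M-2,-2}\,B_{M-2,2}\,0\bigr)\,B_{M-2,0}.
\]
The three factors have height zero. By the same prefix bound and symmetry, the
interior cuts of the middle factor lie strictly below its ends. The summits of
\(B_{M,0}\) are therefore those of the two outer factors. Since
\(|B_{M,0}|-|B_{M-2,0}|=\binom M{M/2}\), the centers of these factors lie at
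distance \(\frac12\binom M{M/2}\) on either side of the center of \(B_{M,0}\).
Induction on \(M\) completes the proof.
\end{proof}

Under the identification of words in \cite[Proposition 11]{Pinn}, this is the
pattern reported in \cite[Remark 13]{Pinn}.

\section{A bound at every index}

\subsection{Gaussian comparison}

Let \(S_N\) be a sum of \(N\) independent uniform signs, and let \(\mathcal N\) be
a standard normal variable. Put
\[
 \psi(\sigma,a)=\E(\sigma\mathcal N-a)^+=\sigma\phi(a/\sigma)-a\Phi(-a/\sigma).
\]
Then \(\partial_\sigma\psi=\phi(a/\sigma)\), and the definition of \(\zeta\) gives
\(\psi(\sigma,\zeta\sigma)=\zeta\sigma\).

The next proof uses the standard device of bounding a Stein kernel.

\begin{lemma}\label{lem:gauss}
For \(N\geq1\) and \(a\in\mathbb R\), one has
\(\E(S_N-a)^+\leq\psi(\sqrt{N+4/3},a)\).
\end{lemma}

\begin{proof}
Let \(X=S_N+V\), where \(V\) is independent of \(S_N\) and has density
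\((2-|x|)^+/4\). By Jensen's inequality it suffices to bound \(\E(X-a)^+\). For
\(m\equiv N\pmod2\), put \(\pi_m=\Pr(S_N=m)\). The density \(p\) of \(X\)
interpolates the values \(p(m)=\pi_m/2\) linearly.

Put \(g(x)=\E[X;X>x]\). The relation \((N-m)\pi_m=(N+m+2)\pi_{m+2}\) gives
\(\E[S_N;S_N>m]=(N-m)\pi_m/2\) by telescoping. Since \(\E V^+=1/3\),
\[
 g(m)=\frac{N-m}2\pi_m+\Bigl(\frac m2+\frac13\Bigr)\pi_m
 =\Bigl(N+\frac23\Bigr)p(m).
\]
On \([m,m+2]\), write \(x=m+r\) and \(p=Ar+B(2-r)\) with \(A,B\geq0\). Put
\[
 g_0=\tfrac16Ar(4-r^2)+\tfrac16B(2-r)\bigl(4-(2-r)^2\bigr).
\]
Then \(g_0''=-p\) and \(g_0\leq\frac23p\). The function \(g-(N+\frac23)p-g_0\)
vanishes at both ends. Its second derivative is \(-xp'(x)\), which is nonnegative
because \(p\) is even and unimodal. So this function is nonpositive, and
\(g\leq vp\) with \(v=N+4/3\).

Define \(L\) on \([0,1]\) by \(L(\Pr(X>x))=g(x)\), and put
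\(L_0=\sqrt v\,\phi\circ\Phi^{-1}\). Both vanish at \(0\) and \(1\), and both are
positive and twice differentiable in between. There \(L''=-1/p\geq-v/L\), while
\(L_0''=-v/L_0\). At a positive maximum of \(L-L_0\), the second derivative would
be positive. Hence \(L\leq L_0\). With \(\eta=\Pr(X>a)\),
\[
 \E(X-a)^+=L(\eta)-a\eta\leq L_0(\eta)-a\eta
 =\E\bigl[\sqrt v\,\mathcal N-a;\ \mathcal N>-\Phi^{-1}(\eta)\bigr]
 \leq\psi(\sqrt v,a).\qedhere
\]
\end{proof}

\subsection{The optimal shift}

Put \(\nu(n)=\log_2n-C^2/\Err(n)^2\), with \(\nu(n)=-\infty\) when \(\Err(n)=0\).
For \(\lambda\leq1/N\) if \(N\) is odd, and for \(\lambda\leq2/N\) if \(N\) is
even, equation \eqref{eq:H} reads
\[
 H_N(\lambda)=H_N(0)-\lambda\tau_N,\qquad
 \tau_N=\mathbf1_{\{N\text{ even}\}}+\sumM\sum_{2k<M}\binom Mk\leq\frac{\ell_N}2.
\]
By Theorem~\ref{thm:hull}, \(\tau_N\) is the first summit. Put
\(n_N^*=n_N+2\tau_N\). For \(3\leq N\leq10\), the table below shows that
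\((N+2H_N(0))/n_N^*\) lies in this linear range. That quotient is therefore
\(\lambda_N\), and \(n_N^*\) maximizes both \(\Err(n)\) and \(n\Err(n)\) on
\(I_N\). The last two rows are rounded, with \(\zeta^2=0.076192\ldots\).
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccc}
 N&3&4&5&6&7&8&9&10\\ \hline
 \tau_N&5&7&21&29&85&122&341&508\\
 n_N^*&29&52&123&222&505&918&2039&3736\\
 N+2H_N(0)&9&14&23&36&65&108&207&362\\
 (\zeta/\lambda_N)^2&0.79&1.05&2.18&2.90&4.60&5.50&7.39&8.12\\
 \nu(n_N^*)&4.07&4.65&4.76&4.90&4.38&4.34&3.60&3.75
\end{array}
\end{equation}
In particular, \(\Err(222)=3/37\) and \(\nu(222)=\kappa\).

All later arches are handled by one induction.

\begin{lemma}\label{lem:induction}
For \(N\geq9\), one has \((\zeta/\lambda_N)^2\geq N-2.45\).
\end{lemma}

\begin{proof}
The table covers \(N=9,10\). Let \(N\geq11\) and \(m=N-2.45\geq8.55\). Put
\[
 \lambda=\zeta m^{-1/2},\qquad\lambda'=\zeta(m-2)^{-1/2},\qquad
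 \sigma=(m+1.1)^{-1/2}.
\]
We must prove that \(N+2H_N(\lambda)\leq\lambda n_N\). One has
\((N+4/3)/N^2\leq1/(N-4/3)\leq\sigma^2\). The slopes of \(H_{N-2}\) are at least
\(-\tau_{N-2}\). Lemma~\ref{lem:gauss} therefore gives
\begin{align*}
 H_N(\lambda)&=H_{N-2}(\lambda)+2^N\E(S_N/N-\lambda)^+\\
 &\leq H_{N-2}(\lambda')+\tfrac12(\lambda'-\lambda)\ell_{N-2}
 +2^N\psi(\sigma,\lambda).
\end{align*}
By induction, \(N-2+2H_{N-2}(\lambda')\leq\lambda'n_{N-2}\). Also
\(n_N-n_{N-2}=2^{N+1}-2\) and \(n_{N-2}+\ell_{N-2}\leq2^N\). Finally,
\(\psi(m^{-1/2},\lambda)=\lambda\) and the formula for \(\partial_\sigma\psi\) give
\(\lambda-\psi(\sigma,\lambda)\geq\phi(\lambda/\sigma)(m^{-1/2}-\sigma)\). Hence
\[
 \frac{N+2H_N(\lambda)-\lambda n_N}{2^{N+1}}
 \leq\frac{1+\lambda}{2^N}+\frac{\lambda'-\lambda}2
 -\phi(\lambda/\sigma)(m^{-1/2}-\sigma).
\]
After multiplication by \(m^{3/2}\), the right side becomes
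\[
 \frac{(1+\lambda)m^{3/2}}{2^N}
 +Cm\Bigl(\frac1{\sqrt{1-2/m}}-1\Bigr)
 -\phi\bigl(\zeta\sqrt{1+1.1/m}\bigr)\,m\Bigl(1-\frac1{\sqrt{1+1.1/m}}\Bigr).
\]
The first term decreases with \(N\). By convexity of \(x\mapsto x^{-1/2}\), the
second term decreases and the subtracted term increases. At \(N=11\) the
expression is less than \(0.014+0.169-0.19<0\).
\end{proof}

The extremal index can now be identified.

\begin{theorem}\label{thm:shift}
For \(n\geq19\), one has \(\nu(n)\leq\kappa\), with equality only at \(n=222\).
\end{theorem}

\begin{proof}
Let \(n\in I_N\), so that \(N\geq3\). If \(N\geq11\), then \(n<2^{N+4}/3\) and
Lemma~\ref{lem:induction} give \(\nu(n)<(N+2.42)-(N-2.45)=4.87<\kappa\).

Let \(N\leq10\). If \(n<n_N^*\), then \(\Err(n)\leq\Err(n_N^*)\) gives
\(\nu(n)<\nu(n_N^*)\). If \(n=rn_N^*\) with \(r>1\), then
\(\Err(n)\leq\Err(n_N^*)/r\), and
\[
 \nu(n)-\nu(n_N^*)\leq\log_2r-(\zeta/\lambda_N)^2(r^2-1)<0,
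\]
because \((\zeta/\lambda_N)^2>1/(2\log2)\). The last row of \eqref{eq:table}
completes the proof.
\end{proof}

\section{Asymptotics}

Put
\[
 t_N(y)=F_N(y)+F_N(y-1),\qquad \eta_N(y)=F_N(y)-F_N(y-1).
\]
By Theorem~\ref{thm:digits}, \(h_N(t_N(y))=\eta_N(y)\). We expand both coordinates
of this parametrization of the arch.

\subsection{A periodic kernel}

A \emph{cell of level \(j\)} is an interval \([a,a+2^{-j})\subseteq[0,1)\) with
\(2^ja\in\mathbb Z\). For complex \(|s|\leq1\), give it the mass
\[
 \frac{e^{sf(a)}}{\Pi_j(s)},\qquad
 \Pi_j(s)=\prod_{i=1}^j\bigl(1+e^{(-1)^{i-1}s}\bigr).
\]
The masses of the two halves of a cell add up to its own mass. Each mass is a
product of \(j\) factors \(1/(1+e^{\pm s})\). Its modulus is thus at most
\(\rho^j\), where \(\rho=1/(1+e^{-1}\cos1)<1\).

For dyadic \(u\in[0,1]\), let \(G(s,u)\) be the mass of \([0,u)\). A dyadic initial
segment of a cell of level \(j\) is a union of at most one cell of each level
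\(\geq j\). So \(G(s,\cdot)\) varies by \(O(\rho^j)\) on the closure of such a
cell. Hence \(G\) extends to a continuous function on \(\{|s|\leq1\}\times[0,1]\),
holomorphic for \(|s|<1\). Put
\[
 K(s,u)=e^{us}\bigl(1-(1-e^{-s})G(s,u)\bigr).
\]
Since \(K(s,0)=K(s,1)=1\), we extend \(K\) continuously with period one in \(u\).

The function \(\Theta\) is the first nontrivial coefficient of this kernel.

\begin{lemma}\label{lem:kernel}
Uniformly in \(u\), one has \(K(s,u)=1+\frac12\Theta(u)s^2+O(|s|^3)\).
\end{lemma}

\begin{proof}
At \(s=0\), the mass of a cell of level \(j\) with digits \(a_i\) is \(2^{-j}\),
and its derivative is \(2^{-j}\sum_{i\leq j}(-1)^{i-1}(a_i-\frac12)\). If \(\xi_i\)
is the \(i\)-th digit of \(\xi\), then
\(\int_0^u(\xi_i-\frac12)\,d\xi=-2^{-i}\|2^{i-1}u\|\). Therefore
\[
 G(s,u)=u-\tfrac12\Tak(u)s+O(|s|^2),
\]
first for dyadic \(u\), and then for all \(u\in[0,1]\) by Cauchy's formula.
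Substitution gives \(K=1+\frac12(u-u^2+\Tak(u))s^2+O(|s|^3)\).
\end{proof}

Put
\[
 \Lambda_N(s)=\frac{3\cosh^{N+1}(s/2)}{1+2\cosh s}.
\]
Up to a power-saving error, the height is a Fourier integral.

\begin{lemma}\label{lem:fourier}
There is a constant \(\varrho<2\) such that, uniformly in \(y\in\mathbb R\),
\[
 \eta_N(y)=\frac{2^{N+1}}3\cdot\frac1{2\pi}\int_{-1}^1
 \Lambda_N(i\omega)K(i\omega,y)e^{-i\omega(y-c_N)}\,d\omega+O(\varrho^N).
\]
\end{lemma}

\begin{proof}
Take \(\varrho=\max(2\rho,2\cos\frac12)\). Write \(y=k+u\) with \(k\in\mathbb Z\)
and \(0\leq u<1\). Let \(\Sigma(s,u)\) be the sum of \(e^{sf(a)}\) over the points
\(a\in D_N\cap[0,1)\) with \(a\leq u\). Such a point contributes \(a+f(a)\) to
\(X_N\). Since \(\eta_N(y)\) counts \(X_N\cap(y-1,y]\),
\[
 \eta_N(y)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ks}
 \Bigl(\Sigma(s,u)+e^s\bigl(\Sigma(s,1)-\Sigma(s,u)\bigr)\Bigr)d\omega,
 \qquad s=i\omega.
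\]
The points of order \(M\geq1\) are the midpoints of the cells of level \(M-1\).
Their contribution to \(\Sigma(s,u)\) is \(e^{-(-1)^Ms}\sum_ae^{sf(a)}\). Here
\(a\) runs over the left ends of the cells of level \(M-1\) in \([0,u')\), and
\(u'\) is a multiple of \(2^{1-M}\) within \(2^{-M}\) of \(u\).

Let \(1\leq|\omega|\leq\pi\). Split \([0,u')\) into at most one cell of each level
\(j<M\). A cell of level \(j\) contributes a term of modulus
\(|2\cos(\omega/2)|^{M-1-j}\). Hence \(\Sigma(s,u)=O(\varrho^N)\).

Let \(|\omega|\leq1\). The contribution of order \(M\) is
\[
 e^{-(-1)^Ms}\Pi_{M-1}(s)G(s,u')
 =e^{(c_N-1)s}\bigl(2\cosh(s/2)\bigr)^{M-1}G(s,u)+O\bigl((2\rho)^M\bigr).
\]
Sum over \(M=N,N-2,\ldots\), and use \(4\cosh^2(s/2)-1=1+2\cosh s\). The point
\(a=0\) adds \(O(1)\). This gives
\[
 \Sigma(s,u)=\frac{2^{N+1}}3e^{(c_N-1)s}\Lambda_N(s)G(s,u)+O(\varrho^N).
\]
Both estimates also hold at \(u=1\). It remains to note that
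\(e^{(c_N-1-k)s}(G+e^s(1-G))=e^{-(y-c_N)s}K(s,y)\).
\end{proof}

\subsection{The complete expansion}

Put \(\delta=N^{-1/2}\). Define \(P_j\) and \(P_j^*\) by the formal expansions
\begin{align*}
 e^{-v^2/2}\Lambda_N(2\delta v)K(2\delta v,u)&=\sum_{j\geq0}P_j(v,u)\delta^j,\\
 \delta v\coth(\delta v)\sum_{j\geq0}P_j(v,u)\delta^j&=\sum_{j\geq0}P_j^*(v,u)\delta^j.
\end{align*}
They are polynomials in \(v\), with coefficients that are continuous and
one-periodic in \(u\). For \(j\geq1\) they vanish at \(v=0\). By
Lemma~\ref{lem:kernel}, \(P_0=P_0^*=1\), \(P_1=P_1^*=0\), and
\[
 P_2=\Bigl(2\Theta-\frac56\Bigr)v^2-\frac{v^4}{12},\qquad P_2^*=P_2+\frac{v^2}3.
\]
For \(j\geq2\), define polynomials \(\alpha_j\) and \(\gamma_j\) in \(w\) by
\[
 \phi(w)\alpha_j(w,u)=P_j^*(-\partial_w,u)\Phi(w),\qquad
 \phi(w)\gamma_j(w,u)=P_j(-\partial_w,u)\phi(w).
\]
In particular,
\[
 \alpha_2=\frac{w^3}{12}+\frac w4-2\Theta w,\qquad
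 \gamma_2=\Bigl(2\Theta-\frac56\Bigr)(w^2-1)-\frac{w^4-6w^2+3}{12},
\]
and so
\begin{equation}\label{eq:cancel}
 \gamma_2+w\alpha_2=\frac{7-w^2-24\Theta}{12}.
\end{equation}
Write \(u(w)=(N+1+w\sqrt N)/2\).

The expansion is uniform over whole arches.

\begin{theorem}\label{thm:complete}
Fix \(J\geq2\). Write \(3n=2^{N+3}(1+x)\) with \(N\geq2\) and \(0<x<1\). The equation
\begin{equation}\label{eq:implicit}
 \Phi(w)+\phi(w)\sum_{j=2}^J\frac{\alpha_j(w,u(w))}{N^{j/2}}=x
\end{equation}
has a real solution. If \(w\) satisfies it up to an error \(O(N^{-(J+1)/2})\), then
\[
 \Qt(n)=\frac n2+(-1)^{n+N}\frac{2^{N+2}\phi(w)}{3\sqrt N}
 \Biggl(1+\sum_{j=2}^{J-1}\frac{\gamma_j(w,u(w))}{N^{j/2}}\Biggr)
 +O_J\!\left(\frac n{N^{(J+1)/2}}\right).
\]
\end{theorem}

\begin{proof}
The left side of \eqref{eq:implicit} is continuous, with limits \(0\) and \(1\) at
\(\mp\infty\). So a solution exists. We may assume that \(N\) is large.

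Let \(y=c_N+w/(2\delta)\), so that \(y\equiv u(w)\pmod1\). Substitute
\(\omega=2\delta\xi\) in Lemma~\ref{lem:fourier}. The integrand is
\(O(e^{-\xi^2/2})\), because \(\cos r\leq e^{-r^2/2}\) for \(|r|\leq1/2\). The
range \(|\xi|>\log N\) thus contributes less than any power of \(\delta\). On
\(|\xi|\leq\log N\), Taylor's formula gives
\[
 \Lambda_N(2i\delta\xi)K(2i\delta\xi,y)
 =e^{-\xi^2/2}\Biggl(\sum_{j=0}^{J+1}P_j(i\xi,y)\delta^j
 +O\bigl(\delta^{J+2}(1+|\xi|)^{O_J(1)}\bigr)\Biggr).
\]
This is uniform in \(y\), since \(K\) is bounded and holomorphic in the unit disc.
Termwise integration yields, uniformly in \(y\in\mathbb R\),
\begin{equation}\label{eq:local}
 \eta_N(y)=\frac{2^{N+2}\delta}3
 \Biggl(\sum_{j=0}^{J+1}\delta^jP_j(-\partial_w,y)\phi(w)+O(\delta^{J+2})\Biggr).
\end{equation}
The second argument of \(P_j\) is held fixed under differentiation.

Now \(t_N(y)=\eta_N(y)+2\sum_{i\geq1}\eta_N(y-i)\). Replacing \(y\) by \(y-i\)
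replaces \(w\) by \(w-2\delta i\) and leaves the periodic coefficients unchanged.
If \(|y-i-c_N|>N\), then \(\eta_N(y-i)=0\), and the main terms of \eqref{eq:local}
for all such \(i\) have sum \(O(1)\). At most \(2N+1\) indices \(i\) remain, and
their errors add up to \(O(2^N\delta^{J+1})\). For a derivative \(g\) of \(\phi\),
the Euler-Maclaurin formula gives, to every order and uniformly in \(w\),
\[
 \delta\Bigl(g(w)+2\sum_{i\geq1}g(w-2\delta i)\Bigr)
 \sim\delta\partial_w\coth(\delta\partial_w)\int_{-\infty}^wg.
\]
Therefore
\[
 t_N(y)=\frac{2^{N+2}}3\Bigl(\Phi(w)+\phi(w)\sum_{j=2}^J\alpha_j(w,y)\delta^j
 +O(\delta^{J+1})\Bigr)=\frac{2^{N+2}x}3+O(2^N\delta^{J+1}).
\]

Interpolate \(h_N\) linearly and extend it by zero. It is then \(1\)-Lipschitz on
\(\mathbb R\). Since \(0<2^{N+3}/3-n_N=O(N)\), equation \eqref{eq:error} gives
\[
 \Qt(n)-\frac n2=(-1)^{n+N}h_N\Bigl(\frac{2^{N+2}x}3\Bigr)+O(N).
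\]
This includes the \(O(N)\) indices \(n\geq n_{N+1}\), where both sides are
\(O(N)\). By the Lipschitz bound, the height on the right is
\(\eta_N(y)+O(2^N\delta^{J+1})\). Equation \eqref{eq:local} completes the proof.
\end{proof}

\subsection{The second term}

At second order the parameter \(w\) can be eliminated.

\begin{theorem}\label{thm:second}
Item \textup{(iv)} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:complete} with \(J=3\), \(x=\Phi(z)\) and an exact solution
\(w\). If \(|w|>\log N\), then \eqref{eq:implicit} shows that \(\min(x,1-x)\) is
smaller than any power of \(1/N\). The same is then true of \((1+z^2)\phi(z)\), as
it is of \((1+w^4)\phi(w)\). Both main terms are negligible in this case.

Let \(|w|\leq\log N\). Write \(O^*\) for a bound that may include a fixed power of
\(1+|w|\). When \((1+|w|)|r|\leq1\), one has
\(\Phi(w+r)-\Phi(w)=\phi(w)(r+O^*(r^2))\). So \eqref{eq:implicit} gives
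\begin{equation}\label{eq:shift}
 z-w=\frac{\alpha_2}N+O^*(N^{-3/2}),\qquad
 u(z)-u(w)=\frac{\alpha_2}{2\sqrt N}+O^*(N^{-1}).
\end{equation}
Hence \(\phi(w)=\phi(z)(1+w\alpha_2/N+O^*(N^{-3/2}))\). The Gaussian factor absorbs
powers of \(1+|w|\), and \eqref{eq:cancel} gives
\begin{equation}\label{eq:twoterm}
 \phi(w)\Bigl(1+\frac{\gamma_2}N\Bigr)
 =\phi(z)\Bigl(1+\frac{7-z^2-24\Theta(u(w))}{12N}\Bigr)+O(N^{-3/2}).
\end{equation}
Splitting the series for \(\Tak\) after \(j\) terms gives
\(|\Theta(u+r)-\Theta(u)|\leq(j+1)|r|+2^{-j}\). With
\(j=\lceil\log_2N\rceil\), this yields
\(\Theta(u(z))-\Theta(u(w))=O^*(N^{-1/2}\log N)\). The expansion in (iv) follows,
with error \(O(2^NN^{-2}\log N)\).

To see that this order is attained, choose \(w\in[1,2]\) with
\(u(w)\equiv1/3\pmod1\). Then choose \(n\) so that \eqref{eq:implicit}, with
\(J=3\), holds up to \(O(2^{-N})\). Theorem~\ref{thm:complete}, \eqref{eq:shift}
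and \eqref{eq:twoterm} still apply. Since \(\Theta(1/3)=4/9\), the number
\(\alpha_2=w(3w^2-23)/36\) stays away from zero. So \(r=u(z)-u(w)\) satisfies
\(|r|\asymp N^{-1/2}\). Whenever \(2^j|r|\leq1/6\),
\[
 \|2^j(\tfrac13+r)\|=\tfrac13+(-2)^jr.
\]
Thus \(\Theta(\frac13+r)-\Theta(\frac13)=r\log_2(1/|r|)+O(|r|)\). By
\eqref{eq:twoterm}, the error in (iv) has exact order \(2^NN^{-2}\log N\) at these
indices.
\end{proof}

\subsection{Thresholds}

Put
\[
 \beta_0=\log_2\frac{8(1+\Phi(-\zeta))}3,\qquad
 \beta_1=\frac{7-\zeta^2}6,\qquad
 \theta_N=\frac{N+1-\zeta\sqrt N}2.
\]
Thus \(\beta=\beta_0+\beta_1\). Let \(m_N\) be the minimum of \(C^2/\Err(n)^2\)
over \(2^{N+3}<3n<2^{N+4}\).

The Takagi function vanishes at the phases that matter for this minimum.

\begin{lemma}\label{lem:peaks}
One has \(m_N=N-\beta_1+4\|\theta_N\|^2+o(1)\). If \(2^{N+3}<3n<2^{N+4}\) and
\(C^2/\Err(n)^2\leq N+O(1)\), then \(\log_2n=N+\beta_0+o(1)\).
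\end{lemma}

\begin{proof}
Put \(\chi=\phi/(1+\Phi)\). Then \((\log\chi)'=-z-\chi\). The only critical point
is \(z=-\zeta\), where \(\chi=\zeta\) and \((\log\chi)''=-1\). By
Theorem~\ref{thm:second},
\[
 \Err(n)=\frac{\chi(z)}{2\sqrt N}\left|1+\frac{7-z^2-24\Theta(u(z))}{12N}\right|
 +o(N^{-3/2})=\frac{\chi(z)+O(1/N)}{2\sqrt N}.
\]
So \(C^2/\Err(n)^2\leq N+O(1)\) forces \(z=-\zeta+2v/\sqrt N\) with \(v\) bounded.
This proves the second assertion. For bounded \(v\), one has
\(\chi(z)=\zeta(1-2v^2/N+o(1/N))\), and hence
\[
 \frac{C^2}{\Err(n)^2}=N-\beta_1+4\bigl(v^2+\Theta(\theta_N+v)\bigr)+o(1).
\]
The spacing of the available values of \(v\) tends to zero. It remains to show that
\(\min_v(v^2+\Theta(\theta+v))=\|\theta\|^2\).

Group the terms of \(\Tak\) in pairs. Since \(\|2u\|\leq2\|u\|\), one has
\(\Tak\geq0\), with equality at the integers. The function
\((u-\theta)^2+\|u\|(1-\|u\|)\) is affine between consecutive integers. Its minimum
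is therefore taken at an integer, and equals \(\|\theta\|^2\).
\end{proof}

The slow drift of \(\theta_N\) produces the oscillation of the threshold.

\begin{theorem}\label{thm:threshold}
Item \textup{(v)} of Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
Along odd \(N\), the numbers \(\zeta\sqrt N/2\) tend to infinity with gaps tending
to zero. Hence \(\theta_N\) is dense modulo one. Lemma~\ref{lem:peaks} applies to
every \(n\) with \(\nu(n)\geq0\). It shows that the maximum of \(\nu\) over
\(2^{N+3}<3n<2^{N+4}\) is \(\beta-4\|\theta_N\|^2+o(1)\). So
\(\limsup\nu(n)=\beta\).

Put \(Y=C^2/\varepsilon^2\), and let \(N\) be the last index with \(m_N<Y\). Then
\(2^{N+3}<3n(\varepsilon)<2^{N+4}\) and \(m_N<Y\leq m_{N+1}\).
Lemma~\ref{lem:peaks} gives
\[
 N-\beta_1-o(1)\leq Y\leq N+2-\beta_1+o(1),\qquad
 \log_2n(\varepsilon)=N+\beta_0+o(1).
\]
All limit points of \(\log_2n(\varepsilon)-Y\) therefore lie in \([\beta-2,\beta]\).

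Take \(M\to\infty\) with \(\|\theta_M\|\to0\), and let \(Y=m_M+1/M\). Then
\(N\geq M\), so \(\log_2n(\varepsilon)-Y\geq\beta-o(1)\).

Next take \(M\to\infty\) with \(\|\theta_M\|\to1/2\), and let \(Y=m_M-r\) for a
fixed \(r>0\). Then \(Y=M+1-\beta_1-r+o(1)\). For large \(M\), this is less than
\(m_{M'}\) for every \(M'\geq M\). Hence \(N\leq M-1\), and
\(\log_2n(\varepsilon)-Y\leq\beta-2+r+o(1)\). Let \(r\) tend to zero.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Theorem~\ref{thm:digits}, the letters at points \(\leq y\) form a prefix of
\(W_N\) with \(F_N(y)\) zeros and \(F_N(y-1)\) ones. Every prefix arises in this
way. Equation \eqref{eq:values} gives the formulas of (i) for all indices from
\(n_2-1=7\) on. By Lemma~\ref{lem:blocks}, the letter counts of the nonempty blocks
\(B_{M,d}\), for which \(|d|\leq M\leq N\), can be tabulated in \(O(N^2)\)
operations. The counts of any prefix then follow in \(O(N)\) operations by
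descending through \eqref{eq:blocks}. This completes (i).

Item (ii) is Corollary~\ref{cor:hull}. Item (iii) follows from
Theorem~\ref{thm:shift}, since \(\log_230>\kappa\). Items (iv) and (v) are
Theorems~\ref{thm:second} and \ref{thm:threshold}.
\end{proof}

The constants have the approximate values
\[
 \zeta\approx0.276030,\qquad \kappa\approx4.8970,\qquad \beta\approx3.0454,
 \qquad 2^{\beta-2}\approx2.064,\qquad 2^\beta\approx8.256.
\]
Thus \(\kappa\) is the best shift in (iii) for all \(n\geq30\). For large \(n\),
every shift above \(\beta\) is valid, and every shift below \(\beta\) fails
infinitely often.

\end{document}
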